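\documentclass[12pt,a4paper]{article}

\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{Preemption overhead and expected suprema}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of the mean response time in an M/G/1 queue in which every preemption occupies the server for a fixed time. We construct a policy which is optimal up to a universal constant factor, whatever the size distribution, the load, the overhead and the information available on the sizes, and we determine the optimal value up to such a factor. The policy starts to preempt a job once its index has passed a threshold, which is found from a scalar equation. The construction rests on writing the expected remaining size of a job as an expected supremum.
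\end{abstract}

\vspace{.8cm}

\section{Introduction}

Preemptive scheduling is a basic tool in the operation of processors, networks and inference servers. For the M/G/1 queue with free preemption, it is well understood how to minimize the mean response time. Serving the job with the shortest remaining size is optimal if the sizes are known, see \cite{Schrage}, and the Gittins policy is optimal if they are unknown or partially known, see \cite{Klimov}, \cite{Gittins} and \cite{SHgittins}. In real systems, however, it takes time to put a job aside and to take it up again. The queue is then no longer work conserving, and even its stability depends on the policy. Moreover, switching penalties destroy the optimality of index rules, see \cite{BanksSundaram} and \cite{AT}. Scheduling the M/G/1 queue with preemption delays was posed as an open problem in \cite{Scully19}. Particular policies have been analyzed in the presence of overhead, see \cite{Goerg} for known sizes and the recent work \cite{RPS} for priority scheduling. In \cite{SHreal}, preemption is confined to checkpoints and a rule of thumb for their spacing is proposed. For a model with costly preemption, \cite{NiTripathi} observe that the Gittins policy may be unstable. To our knowledge, no policy has been shown to stay within a constant factor of the optimum for all size distributions and loads, not even for known sizes.

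A preemption is an intervention with a fixed cost, and such interventions are the subject of impulse control. \cite{CS} solve a class of impulse control problems by writing the reward as an expected supremum of some function $f$ along the paths of the process. One intervenes when $f$ reaches a certain level, and this level is found from a scalar equation. The technique comes from optimal stopping, see \cite{CST}, and for representations of this kind in general we refer to \cite{BEK} and \cite{FK}. For a job of size $S$, the corresponding representation reads
\begin{equation}\label{eq:intro}
\E S=\E M,\qquad M=\sup_{0\le a<S}f_a,
\end{equation}
where $f_a$ is the reciprocal of the Gittins index after $a$ units of service. In bandit theory, $M$ appears as the prevailing charge of \cite{Weber}, see also \cite{DTW}.

In the present paper we use \eqref{eq:intro} to solve the scheduling problem up to a universal constant factor. Let $\lambda$ be the arrival rate, $\rho<1$ the load and $\delta$ the time lost per preemption. Apart from boundary cases, we define a level $L$ by
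\begin{equation}\label{eq:intro2}
\lambda\,\E(M;\,M>L)=\frac{1-\rho}{6\delta}\,L.
\end{equation}
A job is served without interruption until $f$ exceeds $L$, and from then on in quanta of length $L$. The order of service is given by the Gittins index of the job divided in this way. Theorem \ref{thm:main} states that the mean response time of this policy is at most $C$ times the optimal one, where $C$ depends on nothing at all. The only assumption on the sizes is $\E S<\infty$, and the scheduler may learn about them in an arbitrary way during service. The theorem also gives a formula for the optimal value up to a constant factor.

The main difficulty is the lower bound. A competing policy may look at the whole queue and spend its preemptions at the moments when they are worth most, whereas our policy decides where a job may be preempted from that job alone. We show that this adaptivity gains only a constant factor. Two tools are borrowed from queueing theory: the conservation law in Lemma \ref{lem:work}, and the device of counting jobs by integrating work against $dr/r^2$, which is due to \cite{SGH20}. The idea of adding the overhead to the job size at checkpoints is taken from \cite{SHreal}.

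We stress that we do not identify an exactly optimal policy. Furthermore, the value of $C$ that comes out of our proof is very large, and we have made no attempt to reduce it. The result is nevertheless precise enough to yield the growth rate of the optimal response time in heavy traffic. For Pareto sizes, any positive overhead makes the knowledge of the sizes worth a power of $1/(1-\rho)$, while without overhead it is worth only a constant factor.

Section \ref{sec:prelim} contains the representation \eqref{eq:intro}, the precise formulation of the problem and a first lower bound. The policy and the main theorem are presented in Subsection \ref{subsec:policy}. The two halves of the proof follow in Subsections \ref{subsec:upper} and \ref{subsec:lower}. In Section \ref{sec:examples}, we work out the heavy-traffic behavior for Pareto and Weibull sizes.

\section{Preliminaries}\label{sec:prelim}

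\subsection{Jobs and expected suprema}\label{subsec:jobs}

A \emph{job} consists of a filtration $(\F_a)_{a\ge0}$ satisfying the usual conditions and a stopping time $S>0$ with $\E S<\infty$, its \emph{size}. The parameter $a$ is the \emph{age}, i.e., the amount of service received, and $\F_a$ describes what the scheduler knows about the job at age $a$. The size is \emph{known} if it is $\F_0$-measurable, and \emph{unknown} if the filtration is generated by $(1_{\{S\le a\}})_{a\geq0}$. Class labels, predictions and jobs driven by a Markov process are covered as well.

For $r>0$ and a stopping time $\theta$, we put on $\{\theta<S\}$
\[
V_r(\theta)=\essinf_{\tau\ge\theta}\E\big(\tau\wedge S-\theta+r1_{\{\tau<S\}}\,\big|\,\F_\theta\big).
\]
This is the least expected cost if service costs one per unit of time and the job may be abandoned for a fee $r$. Every $\tau$ costs at least $(S-\theta)\wedge r$, and $\tau=\theta+r$ costs at most twice as much. Hence
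\begin{equation}\label{eq:ski}
\E\big((S-\theta)\wedge r\,\big|\,\F_\theta\big)\le V_r(\theta)\le 2\,\E\big((S-\theta)\wedge r\,\big|\,\F_\theta\big).
\end{equation}
The next two lemmas are the counterparts of the representation and of the first passage identity used in \cite{CS}. They are essentially known, and we prove them in the form needed here.

\begin{lemma}\label{lem:rep}
There is a nonnegative progressively measurable process $(f_a)_{a<S}$ with the following property. For a stopping time $\theta$ and $r>0$, let
\[
M_\theta=\sup_{\theta\le a<S}f_a,\qquad \tau_r(\theta)=\inf\{a\in[\theta,S):f_a>r\}\wedge S.
\]
Then $\tau_r(\theta)$ is optimal for $V_r(\theta)$, and on $\{\theta<S\}$
\[
V_r(\theta)=\E(M_\theta\wedge r\,|\,\F_\theta),\qquad \E(S-\theta\,|\,\F_\theta)=\E(M_\theta\,|\,\F_\theta).
\]
\end{lemma}

\begin{proof}
We use the following classical result, see \cite{ElKaroui} and \cite{KQ}. Suppose that an adapted c\`adl\`ag reward process is dominated by an integrable variable, converges at infinity and has no downward jumps. Then its Snell envelope has a right-continuous version, and the first time after $\theta$ at which the envelope equals the reward is optimal for the problem started at $\theta$.

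Applying this to $-(a\wedge S)-r1_{\{a<S\}}$ for rational $r$, we obtain right-continuous processes $V_r(a)\le r$ such that $D_r=\inf\{a\in[\theta,S):V_r(a)=r\}\wedge S$ is optimal. Outside a null set, $V_r(a)/r$ is non-increasing in $r$ for all $a$. Put
\[
f_a=\inf\{r>0\mbox{ rational}:V_r(a)<r\}.
\]
For rational $r$, $f_a>r$ implies $V_r(a)=r$, which in turn implies $f_a\ge r$. Therefore, if $r>0$ is real and the rationals $u$ decrease strictly to $r$, then $D_u$ decreases to $\tau_r(\theta)$ and $\{D_u<S\}$ increases to $\{\tau_r(\theta)<S\}=\{M_\theta>r\}$. As $V_r(\theta)$ is Lipschitz continuous in $r$, it follows that
\begin{equation}\label{eq:opt}
V_r(\theta)=\E(\tau_r(\theta)-\theta\,|\,\F_\theta)+r\,\Pro(M_\theta>r\,|\,\F_\theta),
\end{equation}
so that $\tau_r(\theta)$ is optimal. For $r<u$, we may use $\tau_r(\theta)$ when the fee is $u$ and $\tau_u(\theta)$ when it is $r$. This gives
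\[
(u-r)\Pro(M_\theta>u\,|\,\F_\theta)\le V_u(\theta)-V_r(\theta)\le(u-r)\Pro(M_\theta>r\,|\,\F_\theta).
\]
Since $V_{0+}=0$, we obtain $V_r(\theta)=\int_0^r\Pro(M_\theta>u\,|\,\F_\theta)\,du$, which is the first formula. The second one follows as $r\to\infty$ from \eqref{eq:ski} and $V_r(\theta)\le\E(S-\theta\,|\,\F_\theta)$.
\end{proof}

We call $f$ the \emph{index} of the job and write $M=M_0$ and $\tau_r=\tau_r(0)$.

\begin{lemma}\label{lem:passage}
On $\{\theta<S\}$, we have for all $r,x>0$
\begin{enumerate}[(i)]
\item $\E(\tau_r(\theta)-\theta\,|\,\F_\theta)=\E(M_\theta;\,M_\theta\le r\,|\,\F_\theta)$,
\item $\E(S-\tau_r(\theta)\,|\,\F_\theta)=\E(M_\theta;\,M_\theta>r\,|\,\F_\theta)$,
\item $\int_x^\infty\E(\tau_r(\theta)-\theta\,|\,\F_\theta)\,r^{-2}dr=V_x(\theta)/x$, and the integral over $(0,\infty)$ equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (i) and (ii) follow from \eqref{eq:opt} and Lemma \ref{lem:rep}. By (i), the integral in (iii) is $\E(M_\theta/(M_\theta\vee x)\,|\,\F_\theta)=V_x(\theta)/x$. This is at most $1$, and it tends to $1$ as $x\downarrow0$ by \eqref{eq:ski}.
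\end{proof}

We also need the case where a job can only be abandoned between stages. A \emph{staged job} consists of a filtration $(\G_i)_{i=0,1,\dots}$, a finite stopping time $n\ge1$ and $\G_{i+1}$-measurable durations $T_i\ge0$, $0\leq i<n$, such that $T_{n-1}>0$ and $\E\sum_{i<n}T_i<\infty$. On $\{i<n\}$, let
\begin{gather*}
\hat V_x(i)=\essinf_{\nu\ge i}\E\Big(\sum_{i\le j<\nu\wedge n}T_j+x1_{\{\nu<n\}}\,\Big|\,\G_i\Big),\\
\hat f_i=\inf\{x>0\mbox{ rational}:\hat V_x(i)<x\},\qquad \hat M_i=\max_{i\le j<n}\hat f_j,
\end{gather*}
where $\nu$ runs through the stopping times of $(\G_i)$. Let $B_x(i)$ be the total duration of the stages $i,i+1,\dots$ that precede the first stage $j\ge i$ with $\hat f_j>x$, or of all remaining stages if there is no such $j$. We put $B_x(n)=\hat V_x(n)=0$.

\begin{lemma}\label{lem:staged}
On $\{i<n\}$, we have $\hat f_i\ge\E(T_i\,|\,\G_i)$ and
\begin{gather*}
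\hat V_x(i)=\E(\hat M_i\wedge x\,|\,\G_i),\qquad \E\Big(\sum_{i\le j<n}T_j\,\Big|\,\G_i\Big)=\E(\hat M_i\,|\,\G_i),\\
\E(B_x(i)\,|\,\G_i)=\E(\hat M_i;\,\hat M_i\le x\,|\,\G_i),\qquad\int_x^\infty\E(B_r(i)\,|\,\G_i)\frac{dr}{r^2}=\frac{\hat V_x(i)}{x}.
\end{gather*}
The last integral, taken over $(0,\infty)$, equals $1$.
\end{lemma}

\begin{proof}
If $\hat V_x(i)<x$, then it is optimal to perform stage $i$, so that $x>\E(T_i\,|\,\G_i)$. This proves the first claim. The other proofs are those of Lemmas \ref{lem:rep} and \ref{lem:passage}, with the optimal stopping theorem in discrete time.
\end{proof}

\subsection{General scheduling problem}\label{subsec:problem}

Independent copies of a job arrive at the points of a Poisson process with rate $\lambda$ at an initially empty system. We assume that $\rho=\lambda\E S<1$ and write $\eps=1-\rho$. The server works at unit speed on at most one job at a time and is allowed to idle. An interruption of an unfinished job is called a \emph{preemption}. It is followed by a period of length $\delta_1\ge0$ in which the server is unavailable, and a further such period of length $\delta_2\ge0$ directly precedes the resumption of the job. No service is lost. We assume that $\delta=\delta_1+\delta_2>0$.

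A policy is \emph{admissible} if it has the following properties.
\begin{enumerate}[(a)]
\item Its actions up to time $t$ depend only on the jobs that have arrived by time $t$ and on an independent randomization.
\item Given the arrival times, the randomization and all other jobs, the age of a job at any fixed time and its age at its first preemption are stopping times of its own filtration.
\item It starts afresh whenever the system becomes empty, and the resulting cycles have finite mean length.
\end{enumerate}
Properties (a) and (b) say that the policy does not anticipate. For a nonnegative process $Z$, we write
\[
\av{Z}=\lim_{t\to\infty}\frac1t\,\E\int_0^tZ(s)\,ds.
\]
If $Z$ regenerates with the system, this is the expected integral over one cycle divided by the expected length of a cycle. Rates of events are understood in the same way. By (a) and the compensation formula, arriving jobs see time averages and are independent of what they see. Let $N(t)$ be the number of jobs present and $N^\pi=\av{N}$ its average under the policy $\pi$. By Little's law, the mean response time is $N^\pi/\lambda$. Our problem is
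\begin{equation}\label{eq:problem}\tag{SP}
N^*=\inf_{\pi\ \mathrm{admissible}}N^\pi.
\end{equation}

Suppose that at most countably many disjoint intervals of ages, called \emph{blocks}, are marked in every job, in a way that depends on this job only. One of them, the \emph{initial} block, starts at age $0$ and may be empty. Let $X$ be its length. The initial block is \emph{released} when the job arrives, and any other block is released when its service begins. Let $W(t)$ be the total unserved length of the released blocks. The following is a version of the classical conservation law.

\begin{lemma}\label{lem:work}
Let $\Gamma=\frac\lambda2\E\sum_I|I|^2$, where $I$ runs through the blocks of a job. Under any admissible policy, with or without overhead,
\[
\av{W}\ge\frac{\Gamma}{1-\lambda\E X}.
\]
Equality holds if the server works on a released block whenever $W>0$, and non-initial blocks are released only when no other released work is present.
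\end{lemma}

\begin{proof}
Let $t_I$ be the release time of the block $I$ and $w_I(t)$ its unserved length, with $w_I(t)=0$ for $t<t_I$. Let $\xi_I(t)$ indicate that $I$ is in service. Then $\int w_I\xi_I\,dt=|I|^2/2$. If $I\neq J$ and $t_I\le t_J$, the product rule gives
\[
\int(w_I\xi_J+w_J\xi_I)\,dt=w_I(t_J)\,|J|.
\]
We sum over the blocks of one cycle and keep only those cross terms in which $J$ is initial and $t_I<t_J$. Since $\sum_I\xi_I\le1$, we obtain
\[
\int W\,dt\ge\sum_I\frac{|I|^2}{2}+\sum_{J\ \mathrm{initial}}|J|\,W(t_J-).
\]
Taking expectations yields $\av W\ge\Gamma+\lambda\E X\,\av W$, which proves the inequality.

Under the additional hypotheses, the omitted cross terms vanish and $\sum_I\xi_I=1$ on $\{W>0\}$. Hence $\int_0^tW\,ds$ is at most the right-hand side above, summed over the blocks of the jobs that have arrived by time $t$. Thus $\E\int_0^tW\,ds\le\Gamma t+\lambda\E X\,\E\int_0^tW\,ds$. The expectation is finite, as $W(s)$ is bounded by the work that has arrived by time $s$. The reverse inequality follows.
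\end{proof}

For $x>0$, we define
\begin{gather*}
\psi_x(s)=\int_0^s(a\wedge x)\,da,\qquad \kappa(x)=\lambda\E\psi_x(S),\qquad k(x)=\frac\lambda2\E(S\wedge x)^2,\\
h(x)=\lambda\E(M;\,M>x),\qquad\varphi(x)=\frac1{\eps+h(x)}.
\end{gather*}
The function $\psi_x$ is convex with $\psi_x(0)=0$, hence superadditive, and $\psi_x(S)=\int_0^S((S-a)\wedge x)\,da$. Differentiation shows that
\begin{equation}\label{eq:kappa}
\frac{\kappa(x)}x=\int_x^\infty k(r)\frac{dr}{r^2},\qquad \rho=\int_0^\infty k(r)\frac{dr}{r^2}.
\end{equation}
We shall also use the following consequence of Fubini's theorem. If $u,v\ge0$ and $\Phi\geq0$ is non-decreasing, then
\begin{equation}\label{eq:compare}
\int_x^\infty u\le\int_x^\infty v\ \mbox{ for all }x>0\quad\Longrightarrow\quad\int_0^\infty u\Phi\le\int_0^\infty v\Phi.
\end{equation}
The first lower bound takes no account of the overhead.

\begin{thm}\label{thm:free}
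Every admissible policy satisfies
\[
N^\pi\ge\Lambda_0:=\int_0^\infty k(x)\varphi(x)\frac{dx}{x^2}\ge\rho.
\]
\end{thm}

\begin{proof}
For $r>0$, take as blocks the components of positive length of $\{a<S:f_a\le r\}$, with initial block $[0,\tau_r)$. Denote the quantities of Lemma \ref{lem:work} by $W_r$ and $\Gamma_r$. By Lemma \ref{lem:passage}~(ii), $1-\lambda\E\tau_r=\eps+h(r)$, so that $\av{W_r}\ge\Gamma_r\varphi(r)$. For almost all $t$, $W_r(t)$ is at most the sum of $\tau_r(a)-a$ over the jobs present, where $a$ is the current age. Hence (b) and Lemma \ref{lem:passage}~(iii) give
\[
N^\pi\ge\int_0^\infty\av{W_r}\frac{dr}{r^2}\ge\int_0^\infty\Gamma_r\varphi(r)\frac{dr}{r^2}.
\]
Furthermore, $\Gamma_r=\lambda\E\int_0^S(\tau_r(a)-a)\,da$. By Lemma \ref{lem:passage}~(iii) and \eqref{eq:ski},
\[
\int_x^\infty\Gamma_r\frac{dr}{r^2}=\frac\lambda x\,\E\int_0^SV_x(a)\,da\ge\frac{\kappa(x)}x.
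\]
As $\varphi$ is non-decreasing and $\varphi\ge1$, the claim follows from \eqref{eq:kappa} and \eqref{eq:compare}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Threshold policy}\label{subsec:policy}

No policy can preempt at a rate above $\eps/\delta$. We choose the threshold so that our policy uses at most half of this budget. As $h$ may have jumps, \eqref{eq:intro2} need not have a solution, and we randomize between two levels.

\begin{notation}\label{not:L}
Let $b=\eps/(6\delta)$ and
\[
L=\inf\{r\ge\delta:h(r)\le br\}.
\]
Since $h$ is non-increasing and right-continuous, $h(L)\le bL$. If $L=\delta$, put $q=0$. If $L>\delta$, then $h(L/2)\ge h(L-)\ge bL$, and we let $q$ be the smallest number in $[0,1]$ with
\[
q\,h(L/2)+(1-q)\,h(L)=bL.
\]
Every job is given an independent threshold $R$, which equals $L/2$ with probability $q$ and $L$ otherwise. We adjoin $R$ to $\F_0$, which does not affect Lemmas \ref{lem:rep} and \ref{lem:passage}. Put
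\[
\sigma=\tau_R,\qquad H=\lambda\E(S-\sigma),\qquad\mu=\E(\sigma\,|\,\F_0),\qquad\rho_x=\lambda\E(\sigma;\,\mu\le x),
\]
and
\[
\Theta=\lambda+\int_0^\infty\frac{\rho_x}{1-\rho_x}\,\frac{dx}{x^2},\qquad\Lambda=\Lambda_0+\kappa(L)\,\Theta.
\]
\end{notation}

By Lemma \ref{lem:passage}~(ii), $H=q\,h(L/2)+(1-q)h(L)$. Hence
\begin{equation}\label{eq:H}
H\le bL,\quad\mbox{with equality if }L>\delta,\qquad\mbox{and}\qquad1-\rho_x\ge\eps+H.
\end{equation}
Moreover, $\int_0^\infty\rho_x\,x^{-2}dx=\lambda\Pro(\mu>0)\le\lambda$. In particular, $\Lambda$ is finite.

We now divide every job into stages. Let $t_0=0$ and $t_i=(\sigma+(i-1)L)\wedge S$ for $i\ge1$, and let $n$ be the first $i$ with $t_i=S$. For $0\le i<n$, stage $i$ consists of the service from age $t_i$ to age $t_{i+1}$ together with the adjacent overhead. Its duration is
\[
T_i=s_i+\delta_21_{\{i\ge1\}}+\delta_11_{\{i<n-1\}},\qquad s_i=t_{i+1}-t_i.
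\]
With $\G_i=\F_{t_i}$, this is a staged job, and Lemma \ref{lem:staged} provides its indices $\hat f_i$.

The \emph{threshold policy} $\hat\pi$ acts as follows. Whenever the server is free and jobs are present, it selects a job whose next stage has the smallest index $\hat f_i$, with ties broken by the order of arrival, and performs this stage without interruption. The overhead is always spent in full, even if the same job is selected again. If $\sigma=0$, the server idles for the corresponding time. Thus $\hat\pi$ is a work conserving policy for the staged jobs. By Lemma \ref{lem:basic}~(iii) below, their load is less than one, so that $\hat\pi$ is admissible.

\begin{thm}\label{thm:main}
There is a universal constant $C$ such that for every job, every arrival rate with $\rho<1$ and all $\delta_1,\delta_2\ge0$ with $\delta_1+\delta_2>0$,
\[
\frac{\Lambda}{C}\le N^*\le N^{\hat\pi}\le C\Lambda.
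\]
In particular, the mean response time of the threshold policy is within a universal constant factor of the optimal one.
\end{thm}

The theorem is obtained by combining Theorem \ref{thm:free} with Propositions \ref{prop:upper} and \ref{prop:lower} below. We first collect some estimates.

\begin{lemma}\label{lem:basic}
Let $\hat\rho=\lambda\E\sum_{i<n}T_i$. Then
\begin{enumerate}[(i)]
\item $\lambda\E\sigma^2\le4\kappa(L)$,
\item $LH\le4\kappa(L)$,
\item $\lambda\E(n-1)\le3H/L$, and consequently $\hat\rho\le\rho+\eps/2$ and $\hat\rho\le4\rho$,
\item $\hat f_1\ge L/2$ on $\{n>1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sigma^2/2\le\tau_L^2/2\le\int_0^S(\tau_L(a)-a)\,da$ and $\E(\tau_L(a)-a\,|\,\F_a)\le V_L(a)$. Thus (i) follows from \eqref{eq:ski}.

On $\{\sigma<S\}=\{n>1\}$, we have $M_\sigma>R\ge L/2$. Hence $m:=\E(S-\sigma\,|\,\F_\sigma)\ge L/2$ there, by Lemma \ref{lem:rep}. Since $\psi_L(s)\ge sL/4$ for $s\ge L/2$, Jensen's inequality gives
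\[
\kappa(L)\ge\lambda\E\psi_L(S-\sigma)\ge\lambda\E(\psi_L(m);\,\sigma<S)\ge LH/4,
\]
which is (ii). The bound $m\geq L/2$ also gives $\lambda\Pro(\sigma<S)\le2H/L$. As $n-1\le1_{\{\sigma<S\}}+(S-\sigma)/L$, the first claim in (iii) follows. Now $\hat\rho=\rho+\delta\lambda\E(n-1)\le\rho+3\delta H/L$. Here $3\delta H/L\le\eps/2$ by \eqref{eq:H}, and $3\delta H/L\le3\rho$ because $\delta\le L$ and $H\le\rho$.

Finally, restricting the stopping times and adding overhead can only increase the cost. Hence $\hat V_x(1)\ge V_x(\sigma)=\E(M_\sigma\wedge x\,|\,\F_\sigma)=x$ for $x\le L/2$, which is (iv).
\end{proof}

\subsection{Upper bound}\label{subsec:upper}

For $x>0$, we cut a staged job immediately before every stage with $\hat f_i>x$ and take the resulting parts as blocks. The initial block is the part before the first cut. It has length $B_x(0)$. We write
\[
\hat\rho_x=\lambda\E B_x(0),\qquad\hat\varphi(x)=\frac1{1-\hat\rho_x},\qquad\hat\Gamma_x=\lambda\E\sum_{i<n}\Big(\frac{T_i^2}2+T_iB_x(i+1)\Big).
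\]
Then $\hat\Gamma_x$ is the quantity $\Gamma$ of Lemma \ref{lem:work} for these blocks. It is non-decreasing in $x$, and so is $\hat\varphi(x)$.

\begin{lemma}\label{lem:Gamma}
For all $x>0$,
\[
\int_x^\infty\hat\Gamma_r\frac{dr}{r^2}\le80\,\frac{\kappa(x\vee L)}{x}.
\]
In particular, $\hat\Gamma_x$ is finite.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:staged}, $x$ times the integral equals
\[
\Gamma^0+\lambda\E\sum_{i<n-1}T_i\hat V_x(i+1),\qquad\mbox{where }\Gamma^0=\frac\lambda2\E\sum_{i<n}T_i^2.
\]
This is non-decreasing in $x$, so that we may assume $x\ge L$. Every stage contains at most $\delta\le L$ units of overhead, and the total overhead is $\delta(n-1)$. Therefore, Lemma \ref{lem:basic} gives
\[
\Gamma^0\le\lambda\E\big(\sigma^2+L(S-\sigma)+L^2(n-1)\big)\le4\kappa(L)+4LH\le20\kappa(L).
\]
For $i\ge1$, we bound $\hat V_x(i)$ by abandoning the job after $\lceil x/L\rceil$ further stages. The service given is at most $(S-t_i)\wedge2x$. Apart from the first period $\delta_2$, overhead occurs only after a full quantum $L\ge\delta$, and so it does not exceed the service. The fee is at most $(S-t_i)\wedge x$. Hence
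\[
\hat V_x(i)\le\delta+5\,\E\big((S-t_i)\wedge x\,\big|\,\G_i\big).
\]
The first term contributes
\[
\lambda\E\sum_{i<n-1}T_i\delta\le\Gamma^0+\frac{\delta^2}2\lambda\E(n-1)\le26\kappa(L).
\]
For the second term, note that $T_0\le s_0+L$, that $T_i\le2s_i$ for $1\le i<n-1$, and that $\sum_is_i((S-t_{i+1})\wedge x)\le\psi_x(S)$. Its contribution is therefore at most $5(2\kappa(x)+LH)\le30\kappa(x)$. The three bounds add up to less than $80\kappa(x)$.
\end{proof}

Next we compare the loads $\hat\rho_x$ with those of the original job. Above $L$, this is a comparison of the two suprema $\hat M_0$ and $M$.

\begin{lemma}\label{lem:phi}
We have $\hat\varphi(x)\le2\varphi(4x)$ for $x\ge L$, and
\[
\int_0^{L/2}(\hat\varphi(x)-1)\frac{dx}{x^2}\le2\Theta.
\]
\end{lemma}

\begin{proof}
Let $x\ge L$. By Lemma \ref{lem:staged}, every stopping time $\nu$ of $(\G_i)$ satisfies
\[
\hat\rho-\hat\rho_x\ge\lambda\E(\hat M_0-x)^+=\hat\rho-\lambda\E\hat V_x(0)\ge\lambda\E(S-t_\nu-x;\,\nu<n).
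\]
Let $\nu$ be the first $i\ge1$ with $t_i\ge\tau_{4x}$. Since $\sigma\le\tau_{4x}$, we have $t_\nu\le\tau_{4x}+L$. If $\tau_{4x}=S$, then $\nu=n$. If $\tau_{4x}<S$ and $\nu=n$, then $S-\tau_{4x}-L\le0$. Thus, by Lemma \ref{lem:passage}~(ii),
\[
\hat\rho-\hat\rho_x\ge\lambda\E(S-\tau_{4x}-L-x;\,\tau_{4x}<S)\ge\lambda\E(M-2x;\,M>4x)\ge\frac{h(4x)}2.
\]
Together with $1-\hat\rho\ge\eps/2$, this proves the first claim.

Now let $x<L/2$. Then $\hat\rho_x=\lambda\E(T_0;\,\hat f_0\le x)$ by Lemma \ref{lem:basic}~(iv). As $\hat f_0\ge\E(T_0\,|\,\F_0)\ge\mu$, we obtain
\[
\int_0^{L/2}\hat\rho_x\frac{dx}{x^2}\le\lambda,\qquad\hat\rho_x\le\rho_x+\delta\lambda\E(n-1)\le\rho_x+\frac\eps2.
\]
Hence $1-\hat\rho_x\ge(1-\rho_x)/2$ and
\[
\hat\varphi(x)-1\le\frac{2\hat\rho_x}{1-\rho_x}\le2\hat\rho_x+\frac{2\rho_x}{1-\rho_x}.
\]
Integration gives the second claim.
\end{proof}

\begin{proposition}\label{prop:upper}
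The threshold policy satisfies $N^{\hat\pi}\le1300\,\Lambda$.
\end{proposition}

\begin{proof}
We regard the system as a queue of staged jobs without overhead. Fix $x$ and consider the blocks introduced above. The stage in service always belongs to a released block. A waiting job has unserved released work only if its next stage has index at most $x$. A non-initial block begins with a stage of index above $x$, and $\hat\pi$ starts such a stage only if no job with index at most $x$ is waiting. Hence equality holds in Lemma \ref{lem:work}, i.e., $\av W=\hat\Gamma_x\hat\varphi(x)$.

The unserved length of the block in service has time average $\hat\Gamma_x$. The rest of $W$ is the sum of $B_x(i)$ over the waiting jobs, where $i$ denotes the next stage. This sum therefore has time average $\hat\Gamma_x(\hat\varphi(x)-1)$. If we integrate against $dx/x^2$, every waiting job is counted once, by Lemma \ref{lem:staged}. Adding the job in service, we obtain
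\[
N^{\hat\pi}=\hat\rho+\int_0^\infty\hat\Gamma_x(\hat\varphi(x)-1)\frac{dx}{x^2}.
\]
By \eqref{eq:kappa}, $\kappa(x\vee L)/x$ is the integral over $(x,\infty)$ of the function that equals $\kappa(L)/r^2$ for $r<L$ and $k(r)/r^2$ for $r\ge L$. Lemma \ref{lem:Gamma} and \eqref{eq:compare} thus yield
\[
N^{\hat\pi}\le\hat\rho+80\,\kappa(L)\int_0^L(\hat\varphi(x)-1)\frac{dx}{x^2}+80\int_L^\infty k(x)\hat\varphi(x)\frac{dx}{x^2}.
\]
By Lemma \ref{lem:phi} and the monotonicity of $k$, the last integral is at most
\[
2\int_0^\infty k(4x)\varphi(4x)\frac{dx}{x^2}=8\Lambda_0.
\]
Furthermore, again by \eqref{eq:kappa},
\[
\kappa(L)\int_{L/2}^L\hat\varphi(x)\frac{dx}{x^2}\le\hat\varphi(L)\frac{\kappa(L)}L\le\int_L^\infty k(x)\hat\varphi(x)\frac{dx}{x^2}\le8\Lambda_0.
\]
The integral over $(0,L/2)$ is bounded in Lemma \ref{lem:phi}, and $\hat\rho\le4\rho\le4\Lambda_0$. Altogether, $N^{\hat\pi}\le1284\,\Lambda_0+160\,\kappa(L)\Theta$.
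\end{proof}

\subsection{Lower bound}\label{subsec:lower}

It remains to show that no policy can avoid the term $\kappa(L)\Theta$. In this subsection, we fix an arbitrary admissible policy $\pi$. The jobs still carry their thresholds $R$, although $\pi$ need not use them.

A \emph{run} is one uninterrupted stretch of service of a job, together with the periods of overhead that belong to its beginning and to its end. No other job is served during a run. Let $A(t)$ be the time since the beginning of the current run, with $A(t)=0$ if no run is in progress. Let $\beta$ be the rate of preemptions and put
\[
K=\av{A\wedge L}.
\]
Then $K\le L$, and $K$ is the sum per unit of time of $\psi_L(\mbox{length})$ over all runs. The next lemma says that long runs cannot be avoided.

\begin{lemma}\label{lem:runs}
We have
\begin{enumerate}[(i)]
\item $\beta L\le6(\eps+H)$,
\item $\kappa(L)\le48K$ and $\beta L^2\le1152K$,
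\item $N^\pi\ge\lambda K/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Service and overhead take the fractions $\rho$ and $\beta\delta$ of the time, so that $\beta\delta\le\eps$. If $L=\delta$, this gives $\beta L\le\eps$. If $L>\delta$, then $\beta L\le6bL=6H$ by \eqref{eq:H}. This proves (i).

For $\ell>0$, we have $\psi_\ell(s+t)\le\psi_\ell(s)+\ell t\le\psi_\ell(s)+\psi_\ell(t)+\ell^2/2$. Suppose that a job is preempted $p$ times and receives its service in stretches $u_0,\dots,u_p$. For $0<\gamma\le1$, it follows that
\[
\psi_L(S)\le\frac1\gamma\psi_{\gamma L}(S)\le\frac1\gamma\sum_{i=0}^p\psi_L(u_i)+p\,\frac{\gamma L^2}2.
\]
Summing over the jobs, we obtain
\[
\kappa(L)\le\frac K\gamma+\frac{\gamma\beta L^2}2.
\]
If $L>\delta$, then $\beta L^2\le6LH\le24\kappa(L)$ by Lemma \ref{lem:basic}~(ii), and $\gamma=1/24$ gives $\kappa(L)\le48K$. If $L=\delta$, the overhead alone shows that $K\ge\beta(\delta_1^2+\delta_2^2)/2\ge\beta L^2/4$, and $\gamma=1$ gives $\kappa(L)\le3K$. In both cases, (ii) follows.

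For (iii), let $P_s$ be the number of arrivals in the first $s$ units of time after the beginning of a run. While the run lasts, at least $1+P_s$ jobs are present. Let $\tau$ be the length of the run, truncated at some constant. By (a) and optional stopping, conditionally on the past at the beginning of the run,
\[
\E P_\tau=\E(P_\tau-\lambda\tau)^2=\lambda\E\tau,\qquad\E P_\tau(P_\tau-1)=2\lambda\E\int_0^\tau P_s\,ds.
\]
Therefore,
\[
\lambda^2\E\tau^2\le2\E P_\tau^2+2\lambda\E\tau=4\lambda\E\int_0^\tau(1+P_s)\,ds.
\]
We remove the truncation, use $\tau^2/2\ge\psi_L(\tau)$ and sum over the runs of a cycle.
\end{proof}

Let $Q_x(t)$ be the sum of $\sigma$ over the jobs present at time $t$ that satisfy $\mu\le x$ and have not yet received any service. By (b), we may replace $\sigma$ by $\mu$ in the expectation of this sum. Hence
\begin{equation}\label{eq:count}
\int_0^\infty\av{Q_x}\frac{dx}{x^2}\le N^\pi.
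\end{equation}
The following lemma is the core of the argument. Without preemptions, it would follow from Lemma \ref{lem:work}. With preemptions, a policy can remove work from the queue whenever the queue is long. We therefore replace the square of the workload by a function with bounded slope, which limits the gain from each removal.

\begin{lemma}\label{lem:core}
There is a universal constant $c\geq1$ such that, for every $x>0$ with $D:=1-\rho_x\le1/(4c)$,
\[
\av{Q_x}\ge\frac{\kappa(L)}{2cD}.
\]
\end{lemma}

\begin{proof}
Let $w\ge2L$ and $\ell\in(0,\infty]$ be parameters to be chosen later. Put
\[
X=(\sigma\wedge\ell)1_{\{\mu\le x\}},\qquad D_\ell=1-\lambda\E X,\qquad K_X=\lambda\E\psi_{w/2}(X),
\]
and assume that $D_\ell\le1/4$. Let $Y(t)$ be the sum of $(X-\mbox{age})^+$ over the jobs present that have never been preempted. Let $\xi(t)$ indicate that the server is serving such a job at an age below $X$. The process $Y$ jumps up by $X$ at an arrival and decreases at rate $\xi$. When a job is preempted for the first time, at age $\theta$ say, $Y$ jumps down by $(X-\theta)^+$. This jump is at most $\ell$ and at most $\tau_L(\theta)-\theta$, and the latter has conditional mean at most $L$ by Lemma \ref{lem:passage}~(i). By (b), the amount $d$ removed by such jumps per unit of time satisfies
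\begin{equation}\label{eq:flow}
d\le\beta(\ell\wedge L),\qquad\mbox{and}\qquad\av\xi+d=1-D_\ell,
\end{equation}
since $Y$ returns to zero in every cycle.

\emph{Step 1: a balance inequality.} Let $G(y)=((w-y)^+)^2/2$. Service increases $G(Y)$ at rate $(w-Y)^+\xi$, and the downward jumps of $Y$ do not decrease it. An arrival that finds $Y=y$ changes it by
\[
G(y+X)-G(y)=-X(w-y)^++\psi_{(w-y)^+}(X),
\]
where $\psi_0=0$. The total change over a cycle is zero. With $p=\av{1_{\{Y\le w/2\}}}$, we obtain
\[
0\ge\av{(w-Y)^+\xi}-(1-D_\ell)\av{(w-Y)^+}+pK_X.
\]
Inserting $(w-Y)^+=w-Y\wedge w$ and \eqref{eq:flow}, we arrive at
\begin{equation}\label{eq:balance}
pK_X+\Omega\le w\beta(\ell\wedge L)+D_\ell\av Y,\qquad\mbox{where }\Omega=\av{(Y\wedge w)(1-\xi)}.
\end{equation}

\emph{Step 2: comparison with the runs.} If $\xi=1$, then $A$ is the age of the job in service. Hence
\[
\av{(A\wedge L)\xi}\le\lambda\E\psi_L(X)\le K_X.
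\]
Next, let $U_t(s)$ be the sum of $X$ over the jobs that arrive in $(t-s,t]$, and put
\[
\Delta(t)=\sup_{0\le s\le t}\big(s/2-U_t(s)\big)\geq0.
\]
The jobs that have arrived during the current run have not been served. Thus $Y\ge U_t(A)\ge A/2-\Delta$, and consequently
\[
(A\wedge L)/2\le Y\wedge w+\Delta\wedge L.
\]
We claim that $\E(\Delta(t)\wedge L)\le4K_X$. This is clear if $4K_X\ge L$. Otherwise, let $z=1/(4K_X)$, so that $1/z\le w/2$. Since $e^{-zs}-1+zs\le z^2\psi_{1/z}(s)$ for $s\geq0$, we have
\[
\lambda\E(e^{-zX}-1)\le-z(1-D_\ell)+z^2K_X\le-z/2.
\]
As $U_t$ is a compound Poisson process in $s$, $\exp(z(s/2-U_t(s)))$ is a supermartingale. Therefore $\Pro(\Delta(t)>y)\le e^{-zy}$, which proves the claim. Altogether,
\[
K\le K_X+2\Omega+8K_X.
\]
If $p\ge1/2$, the right-hand side is at most $18(pK_X+\Omega)$. If $p<1/2$, then $\av Y\ge w/4$. By \eqref{eq:balance}, we conclude that
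\begin{equation}\label{eq:alt}
\av Y\ge\frac w4\qquad\mbox{or}\qquad K\le18\,w\beta(\ell\wedge L)+18\,D_\ell\av Y.
\end{equation}

\emph{Step 3: choice of the parameters.} Put
\[
c_1=72\cdot1152,\qquad c_2=1+48\cdot432\,c_1,\qquad c=48\cdot36\,c_2.
\]
Suppose first that $K\ge432LD$. We take $\ell=\infty$ and $w=K/(216D)\ge2L$. Then $D_\ell=D\le1/4$. By Lemma \ref{lem:runs}~(i) and \eqref{eq:H}, $\beta L\le6D$, so that $18w\beta L\le K/2$. Both alternatives in \eqref{eq:alt} give $\av Y\ge K/(864D)$.

Suppose now that $K<432LD$. We take $w=2L$ and $\ell=L/c_1$. Then $18w\beta\ell\le K/2$ by Lemma \ref{lem:runs}~(ii). Using $(\sigma-\ell)^+\le\sigma^2/(4\ell)$ and Lemmas \ref{lem:basic}~(i) and \ref{lem:runs}~(ii), we find
\[
D_\ell\le D+\frac{\kappa(L)}\ell\le D+\frac{48c_1K}L\le c_2D\le\frac14.
\]
The first alternative in \eqref{eq:alt} gives $\av Y\ge L/2\ge K/(864D)$, and the second one gives $\av Y\ge K/(36c_2D)$.

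In all cases, $\av Y\ge K/(36c_2D)\ge\kappa(L)/(cD)$. Finally, $Y$ exceeds $Q_x$ by at most the value of $(\sigma-\mbox{age})^+$ for the job in service. The time average of this value is $\lambda\E\sigma^2/2\le2\kappa(L)$. Since $D\le1/(4c)$, it follows that
\[
\av{Q_x}\ge\frac{\kappa(L)}{cD}-2\kappa(L)\ge\frac{\kappa(L)}{2cD}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
With the constant $c$ of Lemma \ref{lem:core}, every admissible policy satisfies
\[
\kappa(L)\,\Theta\le(96+386c)\,N^\pi.
\]
\end{proposition}

\begin{proof}
If $1-\rho_x>1/(4c)$, then $\rho_x/(1-\rho_x)\le4c\rho_x$. Otherwise, Lemma \ref{lem:core} gives $\kappa(L)\rho_x/(1-\rho_x)\le2c\av{Q_x}$. Using $\int_0^\infty\rho_x\,x^{-2}dx\le\lambda$ and \eqref{eq:count}, we obtain
\[
\kappa(L)\,\Theta\le(1+4c)\lambda\kappa(L)+2cN^\pi.
\]
By Lemma \ref{lem:runs}~(ii) and (iii), $\lambda\kappa(L)\le96N^\pi$.
\end{proof}

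This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The term $\Lambda_0$ does not depend on $\delta$, so the overhead enters $\Lambda$ only through $\kappa(L)\Theta$. This product has the form of the mean queue length in a non-preemptive priority queue. The factor $\kappa(L)$ plays the role of the mean residual service time, and $\Theta$ measures how strongly a residual service delays the jobs that wait for their first stage.
\end{remark}

\section{Examples}\label{sec:examples}

In this section, the job and $\delta$ are fixed and $\lambda\uparrow1/\E S$. We write $u\asymp v$ if $u/v$ stays bounded away from zero and infinity as $\eps\downarrow0$. By Theorem \ref{thm:main}, $N^*\asymp N^{\hat\pi}\asymp\Lambda$, and the optimal mean response time is of the same order. In all examples, $h$ is continuous and strictly positive. Hence, for small $\eps$, we have $L>\delta$, $q=0$ and $H=h(L)=bL$.

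Suppose that the size is unknown and has a continuous, strictly decreasing hazard rate $\eta$. The expected cost of abandoning the job at age $t$ has derivative $\Pro(S>t)(1-r\eta(t))$ with respect to $t$. Thus $V_r(a)<r$ if and only if $r\eta(a)>1$, so that
\begin{equation}\label{eq:dhr}
f_a=\frac1{\eta(a)},\qquad M=\frac1{\eta(S)}.
\end{equation}
Furthermore, $\mu=\E\sigma$ is a constant, which is positive for small $\eps$, and
\begin{equation}\label{eq:Theta}
\Theta=\lambda+\frac{\lambda}{\eps+H}.
\end{equation}

\subsection{Unknown Pareto sizes}\label{subsec:pareto}

Let $\Pro(S>a)=(1+a)^{-\alpha}$ with $\alpha>1$ and $\alpha\ne2$. By \eqref{eq:dhr}, $M=(1+S)/\alpha$, and so $h(x)$ is of order $x^{1-\alpha}$ for $x\geq1$. This gives
\[
L\asymp\eps^{-1/\alpha},\qquad H\asymp\eps^{(\alpha-1)/\alpha},\qquad\Theta\asymp\eps^{-(\alpha-1)/\alpha}.
\]
For $x\ge1$, both $k(x)$ and $\kappa(x)$ are of order $x^{2-\alpha}$ if $\alpha<2$, and of order $1$ if $\alpha>2$. Splitting the integral that defines $\Lambda_0$ at $x=\eps^{-1/(\alpha-1)}$, we find
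\begin{equation}\label{eq:Lambda0}
\Lambda_0\asymp\begin{cases}\log(1/\eps),&1<\alpha<2,\\ \eps^{-(\alpha-2)/(\alpha-1)},&\alpha>2.\end{cases}
\end{equation}
These are the known orders of the optimal value without overhead, see \cite{SGH21}. In both cases, $\kappa(L)\Theta$ is of larger order, which leads to the following result.

\begin{proposition}
For unknown Pareto sizes and any $\delta>0$,
\[
N^*\asymp\begin{cases}\eps^{-1/\alpha},&1<\alpha<2,\\ \eps^{-(\alpha-1)/\alpha},&\alpha>2.\end{cases}
\]
This order is attained by the threshold policy, which first interrupts a job at age $\alpha L-1$, where $L\asymp\eps^{-1/\alpha}$.
\end{proposition}

\subsection{Known Pareto sizes}

If the size is known, then $f_a=S-a$ and $M=S$. For the distribution of Subsection \ref{subsec:pareto}, the orders of $L$, $H$, $\kappa(L)$ and $\Lambda_0$ are therefore unchanged, and \eqref{eq:Lambda0} is again the order without overhead, see \cite{LWZ}. But now $\mu=\sigma=S1_{\{S\le L\}}$ and $1-\rho_x=\eps+h(x\wedge L)$. Hence
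\[
\Theta\asymp1+\int_1^Lx^{\alpha-3}\,dx+L^{\alpha-2},
\]
and $\kappa(L)\Theta\asymp L^{|\alpha-2|}$. Comparing this with \eqref{eq:Lambda0}, we obtain

\begin{proposition}
For known Pareto sizes and any $\delta>0$,
\[
N^*\asymp\begin{cases}\eps^{-(2-\alpha)/\alpha},&1<\alpha<2,\\ \eps^{-(\alpha-2)/(\alpha-1)},&\alpha>2.\end{cases}
\]
\end{proposition}

Thus, for known sizes, the overhead changes the order only if the variance is infinite. For every $\alpha\neq2$, the optimal values for known and unknown sizes differ by a power of $\eps$ as soon as $\delta>0$.

\subsection{Unknown Weibull sizes}

Let $\Pro(S>a)=\exp(-a^\gamma)$ with $0<\gamma<1$. By \eqref{eq:dhr}, $M=S^{1-\gamma}/\gamma$. Hence $\Pro(M>x)=\exp(-(\gamma x)^{\gamma/(1-\gamma)})$, and $h(x)$ is of order $x\,\Pro(M>x)$ for $x\geq1$. The equation $h(L)=bL$ gives $\Pro(M>L)\asymp\eps$, so that
\[
L\asymp(\log(1/\eps))^{(1-\gamma)/\gamma},\qquad H\asymp\eps L.
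\]
Since $\kappa(L)\asymp1$, \eqref{eq:Theta} yields $\kappa(L)\Theta\asymp1/(\eps L)$. With $\zeta=2^{-\gamma/(1-\gamma)}<1$, we have $\varphi(L/2)=O(\eps^{-\zeta})$ and $\varphi(2L)\asymp1/\eps$. Splitting the integral at $L/2$ for the upper bound and restricting it to $(2L,\infty)$ for the lower bound, we see that $\Lambda_0\asymp1/(\eps L)$ as well.

\begin{proposition}
For unknown Weibull sizes with $0<\gamma<1$ and any $\delta>0$,
\[
N^*\asymp\Lambda_0\asymp\frac1{\eps\,(\log(1/\eps))^{(1-\gamma)/\gamma}}.
\]
\end{proposition}

In this case, the overhead costs only a bounded factor in heavy traffic, although the rate of preemptions has to tend to zero.

\begin{thebibliography}{99}

\bibitem[Asawa and Teneketzis(1996)]{AT}
M.~Asawa and D.~Teneketzis. Multi-armed bandits with switching penalties. \emph{IEEE Trans. Automat. Control}, 41:328--348, 1996.

\bibitem[Bank and El~Karoui(2004)]{BEK}
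P.~Bank and N.~El~Karoui. A stochastic representation theorem with applications to optimization and obstacle problems. \emph{Ann. Probab.}, 32:1030--1067, 2004.

\bibitem[Banks and Sundaram(1994)]{BanksSundaram}
J.~S. Banks and R.~K. Sundaram. Switching costs and the Gittins index. \emph{Econometrica}, 62:687--694, 1994.

\bibitem[Christensen and Salminen(2015)]{CS}
S.~Christensen and P.~Salminen. Impulse control and expected suprema. arXiv:1503.01253, 2015.

\bibitem[Christensen et~al.(2013)]{CST}
S.~Christensen, P.~Salminen, and B.~Q. Ta. Optimal stopping of strong Markov processes. \emph{Stochastic Process. Appl.}, 123:1138--1159, 2013.

\bibitem[Dumitriu et~al.(2003)]{DTW}
I.~Dumitriu, P.~Tetali, and P.~Winkler. On playing golf with two balls. \emph{SIAM J. Discrete Math.}, 16:604--615, 2003.

\bibitem[El~Karoui(1981)]{ElKaroui}
N.~El~Karoui. Les aspects probabilistes du contr\^ole stochastique. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour IX}, Lecture Notes in Math. 876, pages 73--238. Springer, 1981.

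\bibitem[F\"ollmer and Knispel(2007)]{FK}
H.~F\"ollmer and T.~Knispel. Potentials of a Markov process are expected suprema. \emph{ESAIM Probab. Stat.}, 11:89--101, 2007.

\bibitem[Gittins(1989)]{Gittins}
J.~C. Gittins. \emph{Multi-Armed Bandit Allocation Indices}. Wiley, 1989.

\bibitem[Goerg(1986)]{Goerg}
C.~Goerg. Evaluation of the optimal SRPT strategy with overhead. \emph{IEEE Trans. Commun.}, 34:338--344, 1986.

\bibitem[Klimov(1974)]{Klimov}
G.~P. Klimov. Time-sharing service systems. I. \emph{Theory Probab. Appl.}, 19:532--551, 1974.

\bibitem[Kobylanski and Quenez(2012)]{KQ}
M.~Kobylanski and M.-C. Quenez. Optimal stopping time problem in a general framework. \emph{Electron. J. Probab.}, 17(72):1--28, 2012.

\bibitem[Lin et~al.(2011)]{LWZ}
M.~Lin, A.~Wierman, and B.~Zwart. Heavy-traffic analysis of mean response time under shortest remaining processing time. \emph{Perform. Eval.}, 68:955--966, 2011.

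\bibitem[Ni and Tripathi(2026)]{NiTripathi}
J.~Ni and V.~Tripathi. Queuing for inference: Dynamic memory footprints and costly preemption. arXiv:2610.33923, 2026.

\bibitem[Ramakrishna et~al.(2026)]{RPS}
S.~Ramakrishna, E.~Peng, and Z.~Scully. Priority scheduling in the M/G/1 with preemption overhead. arXiv:2605.01522, 2026.

\bibitem[Schrage(1968)]{Schrage}
L.~Schrage. A proof of the optimality of the shortest remaining processing time discipline. \emph{Oper. Res.}, 16:687--690, 1968.

\bibitem[Scully(2019)]{Scully19}
Z.~Scully. Open problem---M/G/1 scheduling with preemption delays. \emph{Stoch. Syst.}, 9(3), 2019.

\bibitem[Scully and Harchol-Balter(2021a)]{SHgittins}
Z.~Scully and M.~Harchol-Balter. The Gittins policy in the M/G/1 queue. arXiv:2111.10703, 2021a.

\bibitem[Scully and Harchol-Balter(2021b)]{SHreal}
Z.~Scully and M.~Harchol-Balter. How to schedule near-optimally under real-world constraints. arXiv:2110.11579, 2021b.

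\bibitem[Scully et~al.(2020)]{SGH20}
Z.~Scully, I.~Grosof, and M.~Harchol-Balter. The Gittins policy is nearly optimal in the M/G/$k$ under extremely general conditions. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 4(3), 2020.

\bibitem[Scully et~al.(2021)]{SGH21}
Z.~Scully, I.~Grosof, and M.~Harchol-Balter. Optimal multiserver scheduling with unknown job sizes in heavy traffic. \emph{Perform. Eval.}, 145:102150, 2021.

\bibitem[Weber(1992)]{Weber}
R.~Weber. On the Gittins index for multiarmed bandits. \emph{Ann. Appl. Probab.}, 2:1024--1033, 1992.

\end{thebibliography}

\end{document}
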